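\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title{Markovian reflection laws and Bayes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnes, Burdzy and Gauthier found a family of random reflection laws under which a billiard in the unit interval has a unique stationary distribution, with uniform position and independent standard normal velocity. We give a short, self-contained proof of their theorem. It uses no approximating processes and rests on the observation that each reflection is one step of a Gibbs sampler for the exponential distribution.
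\end{abstract}

\maketitle

\section{Introduction}

Let a particle with position $X(t)$ and velocity $L(t)$ move freely in $[0,1]$, and let each endpoint send it back with a random velocity whose law depends on the incoming one. If the walls model a heat bath at unit temperature, then in equilibrium the position ought to be uniform and the velocity standard normal.

A wall does not see the normal distribution, because particles hit it at a rate proportional to their speed. It sees speeds with density $re^{-r^2/2}$, that is, exponentially distributed kinetic energies. So the property to look for in a reflection law is that it preserves the exponential distribution of energy. We will check this property directly for the laws introduced by Barnes, Burdzy and Gauthier \cite{BBG}, and derive their main theorem from it.

\subsection{Main result}

The two definitions and the theorem below come from \cite{BBG}, whose results we cite by their numbers in the arXiv version.

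\begin{definition}\label{def:billiard}
A \emph{billiard process with Markovian reflections} is a process $(X(t),L(t))$, $0\le t<T$, in $[0,1]\times\R$, together with random times $0=t_0<t_1<\cdots$ increasing to $T\le\infty$, such that
\begin{enumerate}[label=(\roman*)]
\item the positive times at which $X$ is in $\{0,1\}$ are exactly $t_1,t_2,\dots$;
\item $(L(t_i))_{i\ge0}$ is a Markov chain and $L(t_i)L(t_{i+1})<0$ for all $i$;
\item $L$ is constant on each $[t_i,t_{i+1})$, and $X(t)=X(0)+\int_0^tL(s)\,ds$.
\end{enumerate}
\end{definition}

Throughout, $E_0,E_1,\dots$ are independent exponential random variables with mean one, and empty products equal one.

\begin{definition}\label{def:law}
Let $N\ge0$, and let $\vec\beta=(\beta_0,\dots,\beta_N)$ satisfy $\beta_0\ge\dots\ge\beta_N>0$ and $\sum_k\beta_k=1$. Write
\[
c_k=\beta_0+\dots+\beta_k,\qquad \lambda_k=\beta_k/c_k\quad(0\le k\le N),\qquad \mu_k=\beta_{k+1}/c_k\quad(0\le k<N).
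\]
For an incoming velocity $\ell\ne0$ with energy $u=\ell^2/2$, put
\begin{align}
p_k(\ell)&=\Bigg(\prod_{m=k}^{N-1}\frac1{\mu_m}\Bigg)\sum_{j=k-1}^{N-1}e^{-u/\mu_j}
\prod_{\substack{m=k-1\\ m\ne j}}^{N-1}\frac1{1/\mu_m-1/\mu_j},\qquad 1\le k\le N,\label{eq:pk}\\
p_0(\ell)&=1-\sum_{k=1}^Np_k(\ell).\label{eq:p0}
\end{align}
In particular, $p_N(\ell)=e^{-(1-\beta_N)u/\beta_N}$. Let
\[
Y_k=\sum_{i=k}^N\lambda_iE_i,\qquad 0\le k\le N,
\]
and let $Z$ be independent of the $E_i$ and equal to $k$ with probability $p_k(\ell)$. The reflection law $\calV(\ell,N,\vec\beta)$ is the distribution of $-\operatorname{sgn}(\ell)\sqrt{2Y_Z}$.
\end{definition}

It is part of what we prove that the numbers $p_k(\ell)$ are well defined and positive; see Proposition \ref{prop:bayes}. Let $\calU(0,1)$ be the uniform law on $[0,1]$ and $\calN(0,1)$ the standard normal law.

\begin{theorem}[{\cite[Thm.~1.5]{BBG}}]\label{thm:main}
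Let $(N^-,\vec\beta^-)$ and $(N^+,\vec\beta^+)$ be any two sets of parameters as in Definition \ref{def:law}.
\begin{enumerate}[label=(\roman*)]
\item There is a billiard process with Markovian reflections, defined for all $t\ge0$, in which the conditional law of $L(t_{i+1})$ given $L(t_i)=\ell$ is
\begin{equation}\label{eq:K}
K(\ell,\cdot)=
\begin{cases}
\calV(\ell,N^-,\vec\beta^-),&\ell<0,\\
\calV(\ell,N^+,\vec\beta^+),&\ell>0.
\end{cases}
\end{equation}
\item This process has exactly one stationary distribution, $\gamma:=\calU(0,1)\times\calN(0,1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}

Let $g_k$ be the density of $Y_k$. Everything that is special about Definition \ref{def:law} is contained in two identities,
\[
\sum_{k=0}^N\beta_kg_k(u)=e^{-u},\qquad\qquad p_k(\ell)=\frac{\beta_kg_k(u)}{e^{-u}}.
\]
The first is a telescoping sum of Laplace transforms, and the second is a partial fraction expansion. The first says that an exponential energy can be generated by choosing a label $k$ with probability $\beta_k$ and then sampling from $g_k$. The second says that \eqref{eq:pk}--\eqref{eq:p0} is Bayes' formula for the label. Thus the wall draws the label given the energy, and then a new energy given the label. This preserves the exponential distribution.

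Averaging over one flight turns this invariance into stationarity of $\gamma$. Uniqueness holds because any set of positive measure can be visited during the first two complete flights.

\begin{example}
For equal weights $\beta_k=1/(N+1)$, the label is a rank. The incoming energy is ranked against $N$ independent exponentials, and the outgoing energy is the value of the same rank in a fresh sample of $N+1$ exponentials. This accounts for the binomial probabilities in \cite[Example 1.4 (iii)]{BBG}.
\end{example}

\subsection{Related results}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BBG}. It builds lattice processes with memory whose stationary laws are supplied by a theorem of Burdzy and White \cite{BW}. It then computes their exit laws from boundary layers, bounds the time spent in those layers, proves convergence to the billiard, and passes stationarity to the limit. None of these steps is needed here. That approach does explain where the reflection laws come from, and it yields convergence theorems for further boundary models, which we do not treat. The one formula we share with it is the classical density of a sum of exponentials \cite[Ch.~I, Problem 12]{Feller}. In \cite{BBG} it is used to compute $p_k$ and $g_k$ separately; our point is that the two are related by Bayes' formula.

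The tools we use are known. The first identity above is a standard representation of the exponential law in the theory of phase-type distributions (see Cumani \cite{Cumani}), and its case $N=1$ underlies the autoregressive model of Gaver and Lewis \cite{GL}. Correlated pairs of exponential variables are built from such representations in \cite{BN,Buchholz}. Resampling through a hidden label is the two-step Gibbs sampler, or data augmentation \cite{TW}.

For the role of the speed density $re^{-r^2/2}$ in random billiards, see Cook and Feres \cite{CF}. For free transport in a slab with bounded velocities, Mokhtar-Kharroubi and Rudnicki \cite{MR} obtain invariant densities by dividing an invariant boundary flux by the speed; see also \cite{MS}. General results relating a piecewise deterministic process to its jump chain are in \cite{Costa,GT}. We invoke none of these theorems. Stationarity is proved by the classical cycle argument of Palm theory (see \cite{Thorisson}), and uniqueness by the usual Hahn decomposition argument for irreducible processes. Both are written out in full.

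\subsection{Organization of the paper}

Section \ref{sec:construction} constructs the billiard from its chain of velocities and lists three assumptions on that chain. Section \ref{sec:results} states two propositions. They are proved in Section \ref{sec:proofs}, which ends with the proof of Theorem \ref{thm:main}.

\section{Construction of the process}\label{sec:construction}

In Definition \ref{def:billiard} the velocity is never zero, and at a wall it must point inward. The state space is therefore
\[
S=\big([0,1)\times(0,\infty)\big)\cup\big((0,1]\times(-\infty,0)\big),
\]
a set of full $\gamma$-measure. Let $w(r)=\bone_{\{r<0\}}$; this is the wall from which a particle with velocity $r$ moves away.

Let $K$ be any Markov kernel on $\R\setminus\{0\}$ that reverses signs. Given $z=(x,\ell)\in S$, run a Markov chain $R_0=\ell,R_1,R_2,\dots$ with kernel $K$, and write $\E_z$ for the expectation. Let $t_0=0$, let $t_1$ be the positive time at which $x+\ell t$ reaches $\{0,1\}$, and let $t_{i+1}=t_i+1/|R_i|$ for $i\ge1$. Then
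\[
\xi_t=(X(t),L(t)):=
\begin{cases}
(x+\ell t,\ \ell),&0\le t<t_1,\\
(w(R_i)+R_i(t-t_i),\ R_i),&t_i\le t<t_{i+1},\ i\ge1,
\end{cases}
\]
satisfies Definition \ref{def:billiard} with $T=\sup_it_i$.

Suppose that $T=\infty$ a.s.\ for every $z$. The event $\{t_i\le t<t_{i+1}\}$ is determined by $z,R_1,\dots,R_i$. On this event the same is true of the path up to time $t$, while the path after $t$ is produced from $\xi_t$ and $R_{i+1},R_{i+2},\dots$ by the recipe above. Hence $\xi$ is a time-homogeneous Markov process. We denote its transition kernels by $P_t$. A probability measure $\nu$ on $S$ is stationary if $\nu P_t=\nu$ for all $t\ge0$.

A flight from wall to wall sweeps the interval at constant speed. So, for bounded Borel $f$,
\begin{equation}\label{eq:flight}
\int_{t_i}^{t_{i+1}}f(\xi_s)\,ds=\frac1{|R_i|}\int_0^1f(y,R_i)\,dy.
\end{equation}
This holds for all $i\ge1$, and also for $i=0$ if the particle starts at a wall.

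We will consider the following conditions on $K$.
\begin{enumerate}
\item[\textbf{A1}:] $\sup_\ell\int r^2K(\ell,dr)<\infty$.
\item[\textbf{A2}:] The probability measure $\rho(dr)=\frac12|r|e^{-r^2/2}\,dr$ is invariant for $K$.
\item[\textbf{A3}:] Each $K(\ell,\cdot)$ has a strictly positive density on the half-line $\{r:r\ell<0\}$.
\end{enumerate}

\section{Invariant distributions}\label{sec:results}

The first proposition concerns a single reflection. In the setting of Definition \ref{def:law}, let $g_k$ be the density of $Y_k$. As a convolution of exponential densities, it is continuous and strictly positive on $(0,\infty)$.

\begin{proposition}\label{prop:bayes}
For every $\ell\ne0$, with $u=\ell^2/2$,
\begin{align}
\sum_{k=0}^N\beta_kg_k(u)&=e^{-u},\label{eq:mixture}\\
p_k(\ell)&=\beta_ke^{u}g_k(u),\qquad 0\le k\le N.\label{eq:bayes}
\end{align}
In particular, the $p_k(\ell)$ are positive and sum to one.
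\end{proposition}

The second proposition passes from reflections to continuous time.

\begin{proposition}\label{prop:process}
Let $K$ be a sign-reversing kernel that satisfies \textup{\textbf{A1}--\textbf{A3}}. Then
\begin{enumerate}[label=(\alph*)]
\item $T=\infty$ a.s., for every initial state in $S$;
\item $\gamma$ is stationary;
\item there is no other stationary distribution.
\end{enumerate}
\end{proposition}

\begin{remark}
Monotonicity of $\vec\beta$ serves only to keep the denominators in \eqref{eq:pk} from vanishing. If \eqref{eq:bayes} is taken as the definition of $p_k$, our proof gives Theorem \ref{thm:main} for all strictly positive probability vectors $\vec\beta^\pm$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:bayes}]
Put $a_k=1/\lambda_k=c_k/\beta_k$. The Laplace transform of $g_k$ is
\[
\phi_k(s)=\prod_{m=k}^N\frac{a_m}{a_m+s},\qquad s\ge0.
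\]
With $\phi_{N+1}=1$ and $c_{-1}=0$, we have $c_k\phi_{k+1}=(c_k+s\beta_k)\phi_k$ for $0\le k\le N$, that is,
\[
c_k\phi_{k+1}-c_{k-1}\phi_k=(1+s)\beta_k\phi_k.
\]
Summed over $k$, the left side telescopes to $c_N=1$. Hence $\sum_k\beta_k\phi_k(s)=1/(1+s)$, which is the Laplace transform of $e^{-u}$. This proves \eqref{eq:mixture}.

Since $c_k$ increases strictly and $\beta_k$ does not increase, the $a_k$ are distinct. Expanding $\phi_k$ in partial fractions and inverting term by term gives
\[
g_k(u)=H_k(u)\prod_{m=k}^Na_m,\qquad\text{where}\quad
H_k(u)=\sum_{j=k}^Ne^{-a_ju}\prod_{\substack{m=k\\ m\ne j}}^N\frac1{a_m-a_j}.
\]
Now $1/\mu_{m-1}=c_{m-1}/\beta_m=a_m-1$ for $1\le m\le N$. So the denominators in \eqref{eq:pk} are nonzero, and after a shift of the indices by one that formula reads
\[
p_k(\ell)=e^uH_k(u)\prod_{m=k+1}^N(a_m-1),\qquad 1\le k\le N.
\]
Therefore
\[
\frac{p_k(\ell)}{e^ug_k(u)}=\frac1{a_k}\prod_{m=k+1}^N\frac{a_m-1}{a_m}
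=\frac{\beta_k}{c_k}\prod_{m=k+1}^N\frac{c_{m-1}}{c_m}=\beta_k .
\]
This is \eqref{eq:bayes} for $k\ge1$. The case $k=0$ then follows from \eqref{eq:p0} and \eqref{eq:mixture}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:process}]
(a) By \textbf{A1} and Fatou's lemma, $\liminf_iR_i^2<\infty$ a.s. So the flight times $1/|R_i|$ do not tend to zero, and their sum is infinite.

\medskip
(b) Give $R_0$ the law $\rho$, start the particle at the wall $w(R_0)$, and write $\E_*$ for the expectation. The path $(\xi_s)_{s\ge0}$ is then a function of $(R_0,R_1,\dots)$, and $(\xi_{t_1+s})_{s\ge0}$ is the same function of $(R_1,R_2,\dots)$. By \textbf{A2}, these two paths have the same law.

Let $\kappa=\E_*t_1=\sqrt{\pi/2}$, and let $f$ be bounded and Borel. By \eqref{eq:flight},
\begin{equation}\label{eq:cycle}
\E_*\int_0^{t_1}f(\xi_s)\,ds=\frac12\int_\R\int_0^1f(y,r)\,e^{-r^2/2}\,dy\,dr=\kappa\,\gamma(f).
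\end{equation}
Apply this to $P_tf$. The event $\{s<t_1\}$ depends only on $\xi_0$, so the Markov property at time $s$ gives
\[
\kappa\,\gamma(P_tf)=\int_0^\infty\E_*\big[\bone_{\{s<t_1\}}f(\xi_{s+t})\big]\,ds=\E_*\int_t^{t_1+t}f(\xi_s)\,ds.
\]
Subtracting \eqref{eq:cycle}, we get
\[
\kappa\,\big(\gamma(P_tf)-\gamma(f)\big)=\E_*\int_0^tf(\xi_{t_1+s})\,ds-\E_*\int_0^tf(\xi_s)\,ds=0.
\]

\medskip
(c) For Borel $B\subset S$, let $G(z,B)=\int_0^\infty P_t(z,B)\,dt$ and $h(r)=|r|^{-1}\int_0^1\bone_B(y,r)\,dy$. If $\gamma(B)>0$, then $h>0$ on a set of positive Lebesgue measure. By \textbf{A3}, $R_1$ and $R_2$ have strictly positive densities on opposite half-lines. Hence, by \eqref{eq:flight},
\begin{equation}\label{eq:irreducible}
G(z,B)\ge\E_zh(R_1)+\E_zh(R_2)>0\qquad\text{whenever } z\in S \text{ and }\gamma(B)>0.
\end{equation}

Let $\nu$ be stationary. Take the Hahn--Jordan decomposition $\nu-\gamma=m_+-m_-$, with $m_+$ carried by a set $B$ and $m_-$ by $B^c$. Evaluating $\nu-\gamma=(\nu-\gamma)P_t$ on $B$ gives $m_+(S)=m_+P_t(B)-m_-P_t(B)$, that is, $m_+P_t(B^c)+m_-P_t(B)=0$. Integration over $t$ yields
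\[
\int G(z,B^c)\,m_+(dz)+\int G(z,B)\,m_-(dz)=0.
\]
At least one of $B$ and $B^c$ has positive $\gamma$-measure, so \eqref{eq:irreducible} forces one of $m_+$ and $m_-$ to vanish. They have the same total mass, so both vanish, and $\nu=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bayes}, \eqref{eq:K} defines a sign-reversing Markov kernel. By Proposition \ref{prop:process}, it is enough to check \textbf{A1}--\textbf{A3}. Consider either wall, with parameters $(N,\vec\beta)$.

The squared outgoing velocity is $2Y_Z\le2Y_0$, and $\E Y_0\le N+1$. This gives \textbf{A1}. By \eqref{eq:bayes}, if the incoming energy is $u$, then the outgoing energy has density
\[
q(u,v)=e^u\sum_{k=0}^N\beta_kg_k(u)g_k(v),\qquad v>0.
\]
It is strictly positive, which gives \textbf{A3}. By \eqref{eq:mixture},
\[
\int_0^\infty e^{-u}q(u,v)\,du=\sum_{k=0}^N\beta_kg_k(v)=e^{-v},
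\]
so each wall preserves the exponential distribution of energy. A velocity has law $\rho$ exactly when its two signs are equally likely and, given the sign, its energy is exponential with mean one. Since a reflection reverses the sign, \textbf{A2} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} C. Barnes, K. Burdzy and C.-E. Gauthier, Billiards with Markovian reflection laws, \emph{Electron. J. Probab.} 24 (2019), no.~147, 1--32; arXiv:1811.02529.

\bibitem{BN} M. Bladt and B. F. Nielsen, On the construction of bivariate exponential distributions with an arbitrary correlation coefficient, \emph{Stoch. Models} 26 (2010), 295--308.

\bibitem{Buchholz} P. Buchholz, On the representation of correlated exponential distributions by phase type distributions, \emph{IFIP Performance}, 2021.

\bibitem{BW} K. Burdzy and D. White, Markov processes with product-form stationary distribution, \emph{Electron. Commun. Probab.} 13 (2008), 614--627.

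\bibitem{CF} S. Cook and R. Feres, Random billiards with wall temperature and associated Markov chains, \emph{Nonlinearity} 25 (2012), 2503--2541; arXiv:1202.2387.

\bibitem{Costa} O. L. V. Costa, Stationary distributions for piecewise-deterministic Markov processes, \emph{J. Appl. Probab.} 27 (1990), 60--73.

\bibitem{Cumani} A. Cumani, On the canonical representation of homogeneous Markov processes modelling failure-time distributions, \emph{Microelectron. Reliab.} 22 (1982), 583--602.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GL} D. P. Gaver and P. A. W. Lewis, First-order autoregressive gamma sequences and point processes, \emph{Adv. in Appl. Probab.} 12 (1980), 727--745.

\bibitem{GT} P. Gwi\.zd\.z and M. Tyran-Kami\'nska, Densities for piecewise deterministic Markov processes with boundary, arXiv:1906.05610 (2019).

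\bibitem{MR} M. Mokhtar-Kharroubi and R. Rudnicki, On asymptotic stability and sweeping of collisionless kinetic equations, \emph{Acta Appl. Math.} 147 (2017), 19--38.

\bibitem{MS} M. Mokhtar-Kharroubi and D. Seifert, Rates of convergence to equilibrium for collisionless kinetic equations in slab geometry, arXiv:1710.04915 (2017).

\bibitem{TW} M. A. Tanner and W. H. Wong, The calculation of posterior distributions by data augmentation, \emph{J. Amer. Statist. Assoc.} 82 (1987), 528--540.

\bibitem{Thorisson} H. Thorisson, \emph{Coupling, Stationarity, and Regeneration}, Springer, 2000.

\end{thebibliography}

\end{document}
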